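\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\TL}{\mathrm{TL}}
\newcommand{\ii}{\mathrm{i}}

\title[Integer roots of FPL polynomials]{The integer roots of the polynomials enumerating Fully Packed Loop configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of Fully Packed Loop configurations whose matching is $\pi$ surrounded by $t$ nested arches is a polynomial $A_\pi(t)$. We determine all its integer roots and their exact multiplicities, as well as its sign at every other integer. The answer is the one conjectured by Fonseca and Nadeau. Whether $A_\pi(t)$ can have a real root that is not an integer is left open.

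For the polynomials with an indeterminate loop weight $\tau$, we prove their conjecture on real roots in full, and also their positivity conjecture for the values at $t=-|\pi|$. One of the tools is a formula for the $\tau$-deformed groundstate components as sums over alternating sign matrices, which shows that these components have nonnegative coefficients.
\end{abstract}

\maketitle

\section*{Introduction}

A Fully Packed Loop (FPL) configuration of size $n$ links $2n$ boundary edges of a square grid according to a noncrossing matching $\pi$. By the Razumov--Stroganov correspondence, proved by Cantini and Sportiello~\cite{CS}, the number $A_\pi$ of configurations with matching $\pi$ is a groundstate component of the Completely Packed Loop model. When $t$ nested arches are added around $\pi$, this number becomes a polynomial $A_\pi(t)$, see~\cite{CKLN,FZJ}. Giving a weight $\tau$ to closed loops deforms it into a polynomial $\Psi_\pi(\tau,t)$.

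Fonseca and Nadeau~\cite{FN} attached to $\pi$ simple combinatorial numbers $m_p(\pi)$. They conjectured that the real roots of $A_\pi(t)$ are the negative integers $-p$, each with multiplicity $m_p(\pi)$, and they proved that $-1$ is a root when $m_1(\pi)\neq0$. Fonseca~\cite{F} then proved that $\Psi_\pi(\tau,-p)=0$ whenever $m_p(\pi)\neq 0$. When $m_p(\pi)=0$ and $p<|\pi|$, he showed that this value is the product of a smaller component and of a quantity $G_\alpha(\tau)=\Psi_\alpha(\tau,-|\alpha|)$. To our knowledge these are the strongest general results on the roots; the later work of Aigner~\cite{Aigner} concerns polynomiality. They give neither the multiplicities nor the signs of the $G_\alpha$, and they do not exclude further integer roots.

In this article we settle these three points: the conjectured description is exact at every integer (Theorem~\ref{th:roots}, Corollary~\ref{cor:roots}), and $\pm G_\pi(\tau)$ has nonnegative coefficients (Theorem~\ref{th:G}). This proves Conjectures~6.1 and~6.3 of~\cite{FN}, the sum rule in the latter being already known. It does not prove all of their Conjecture~3.5, since at $\tau=1$ we do not rule out real roots that are not integers.
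\medskip

On the way we write $\Psi_\pi(\tau,0)$ as a generating polynomial of alternating sign matrices (Theorem~\ref{th:bpd}). The nonnegativity of its coefficients was observed in~\cite{DFZJ,KP}, and an interpretation of $\tau$ on alternating sign matrices was asked for in~\cite[Section~1.2]{ZJDF}. We know of no earlier proof of this nonnegativity.
\medskip

The article is organized as follows. Section~\ref{sec:defi} fixes the notation and recalls the multiparameter setting, and Section~\ref{sec:results} states the results. The formula with alternating sign matrices is proved in Section~\ref{sec:bpd}. In Section~\ref{sec:mult} we show that $(t+p)^{m_p(\pi)}$ divides $\Psi_\pi(\tau,t)$, and we express the coefficient of $(t+p)^{m_p(\pi)}$ as an integral. The sign of the integrand is found in Section~\ref{sec:signs}. Section~\ref{sec:further} lists what remains open. Appendix~\ref{app:tok} contains an auxiliary computation, and Appendix~\ref{app:ex} some examples.

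\section{Definitions}\label{sec:defi}

\subsection{Matchings and diagrams}

A \emph{matching} $\pi$ of size $|\pi|=n$ is a noncrossing perfect matching of $\{1,\ldots,2n\}$. We keep the notation of~\cite{FN}: $\widehat{\imath}=2n+1-i$, the matching $(\pi)_p$ is $\pi$ with $p$ nested arches around it, and $d(\pi)$ is the number of boxes in the Young diagram of $\pi$.

We draw the points $i$ and $\widehat\imath$ at \emph{height} $i$, respectively on the left and on the right side of a rectangle. Matchings of size $n$ then become the \emph{diagrams} that form the basis of the Temperley--Lieb algebra $\TL_n$ over $\mathbb Z[\tau]$. The product is concatenation, each closed loop giving a factor $\tau$. The generator $e_i$ joins heights $i$ and $i+1$ on both sides. The identity is $1_n=()_n$, and we write $1_p\otimes\pi$ for $(\pi)_p$, extending this notation linearly. The coefficient of a diagram $\sigma$ in $X$ is written $[\sigma]X$.

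The number $m_p(\pi)$ is half the number of arches joining a point of height $\leq p$ to a point of height $>p$. This is Rule~A of~\cite{FN}, and $m_p(\pi)=0$ for $p\geq n$. We put
\[
\ell(\pi)=\sum_p m_p(\pi).
\]
One has $\ell(\pi)\equiv d(\pi)\pmod 2$ by~\cite[Proposition~3.3]{FN}.

It is classical that each diagram $\pi$ corresponds to a $321$-avoiding permutation, in the sense that $\pi=e_{i_1}\cdots e_{i_l}$ for every reduced word $i_1\cdots i_l$ of this permutation; moreover $l=\ell(\pi)$, see~\cite[Lemma~3.3]{Green}. The relations of $\TL_n$ are homogeneous modulo $2$ if $\tau$ and the $e_i$ are declared odd. Therefore
\begin{equation}\label{eq:parity}
e_{i_1}\cdots e_{i_j}=\tau^c\sigma\quad\Longrightarrow\quad j+c\equiv\ell(\sigma)\pmod 2 .
\end{equation}

\subsection{The polynomials}

Throughout the article we put
\[
K(x,y)=1+\tau y+xy,\qquad \Delta(x_1,\ldots,x_N)=\prod_{i<j}K(x_i,x_j).
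\]
Note that $K(x,0)=K(-\tau,y)=1$.

A matching is also encoded by the sequence $a=(a_1<\cdots<a_n)$ of the left ends of its arches. Let $C=(C_{a,\pi})$ be the matrix of~\cite[Section~2.3]{FN}. It has entries in $\mathbb Z[\tau]$, it is unitriangular for the inclusion of Young diagrams, and $C_{(a)_p,(\pi)_p}=C_{a,\pi}$. For a power series $f(u)$ with constant term $1$, define
\begin{equation}\label{eq:F}
F_\pi[f]=\sum_a C^{-1}_{\pi,a}\oint\cdots\oint\prod_{i=1}^n\frac{f(u_i)\,du_i}{2\pi\ii\,u_i^{a_i}}\prod_{i<j}(u_j-u_i)K(u_i,u_j),
\end{equation}
where the integrals are residues at $0$. This is a polynomial in $\tau$ and in the coefficients of $f$. The objects of our study are
\[
\Psi_\pi(\tau,t)=F_\pi[(1+\tau u)^t],\qquad \Psi_\pi(\tau)=\Psi_\pi(\tau,0),\qquad G_\pi(\tau)=\Psi_\pi(\tau,-|\pi|).
\]

We recall from~\cite[Sections~2 and~6]{FN} that $\Psi_\pi(\tau,p)=\Psi_{(\pi)_p}(\tau)$ for integers $p\geq0$, and that $A_\pi(t)=\Psi_\pi(1,t)$ has degree $d(\pi)$ and positive leading coefficient. As a polynomial in $\tau$, $\Psi_\pi(\tau,t)$ has degree $d(\pi)$ and is even or odd according to the parity of $d(\pi)$.

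\subsection{Multiparameter setting}

Let $\tau=-q-q^{-1}$ with $q$ generic. The polynomial solution of the level one qKZ equation is a vector $\Psi=(\Psi_\pi(z_1,\ldots,z_{2N}))_{|\pi|=N}$. We use the following facts about it, from~\cite[Section~3]{ZJDF} and~\cite[Section~5.1]{FN}.
\begin{enumerate}
\item[(i)] Each $\Psi_\pi$ has degree at most $N-1$ in each variable. Up to a constant, $\Psi_{()_N}$ is the product of the $qz_i-q^{-1}z_j$ over $i<j\leq N$ and over $N<i<j$.
\item[(ii)] For $1\leq i<2N$, with $e_i$ acting on the points $i,i+1$,
\[
(qz_i-q^{-1}z_{i+1})\,\Psi|_{z_i\leftrightarrow z_{i+1}}=\big(qz_{i+1}-q^{-1}z_i+(z_{i+1}-z_i)e_i\big)\Psi .
\]
\item[(iii)] If $\{1,2N\}\notin\pi$, then $\Psi_\pi$ vanishes at $z_{2N}=q^4z_1$. (This is the vanishing at $z_{i+1}=q^2z_i$ when $\{i,i+1\}\notin\pi$, transported by the cyclic shift $z_1\mapsto q^6z_1$.)
\item[(iv)] The sum $\sum_\pi C_{a,\pi}\Psi_\pi/\Psi_{()_N}$ equals
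\[
\prod_{i\leq N<k}(qz_i-q^{-1}z_k)\oint\cdots\oint\frac{\prod_{i<j}(w_j-w_i)(qw_i-q^{-1}w_j)\,\prod_i\frac{dw_i}{2\pi\ii}}{\prod_i\prod_{k\leq a_i}(w_i-z_k)\prod_{k>a_i}(qw_i-q^{-1}z_k)},
\]
where only the poles $w_i=z_k$ are enclosed.
\end{enumerate}

We now change variables. Put $z_k=(1-q^{-1}\zeta_k)/(1-q\zeta_k)$, and for $1\leq i\leq N$ let
\[
\xi_i=\zeta_i,\qquad \eta_i=-\frac{\zeta_{\widehat\imath}}{1+\tau\zeta_{\widehat\imath}},\qquad
P_N(\xi;\eta)=\sum_\pi\frac{\Psi_\pi}{\Psi_{()_N}}\,\pi .
\]
Thus $P_N$ takes values in $\TL_N$, and $[1_N]P_N=1$. In lists of arguments, $c^p$ stands for $p$ copies of $c$.

\begin{prop}\label{prop:P}
The element $P_N$ has the following properties.
\begin{enumerate}
\item[(P1)] $\Delta(\xi)P_N$ is a polynomial of degree at most $N-1$ in $\xi_1$.
\item[(P2)] With $c,c'$ in positions $i,i+1$, and $X=1+\frac{c-c'}{K(c,c')}e_i$,
\begin{align*}
P_N(\ldots c,c'\ldots;\eta)&=X\,P_N(\ldots c',c\ldots;\eta),\\
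P_N(\xi;\ldots c,c'\ldots)&=P_N(\xi;\ldots c',c\ldots)\,X.
\end{align*}
\item[(P3)] If $\tau+\xi_1+\eta_1=0$, then $P_N=1\otimes P_{N-1}(\xi_2,\ldots,\xi_N;\eta_2,\ldots,\eta_N)$.
\item[(P4)] For $|\pi|=n$ and $M\geq0$,
\[
[1_M\otimes\pi]\,P_{M+n}(\xi_1,\ldots,\xi_M,0^n;\eta_1,\ldots,\eta_M,0^n)=F_\pi\Big[\prod_{i=1}^M\frac{1+(\tau+\xi_i)u}{1-\eta_iu}\Big].
\]
\end{enumerate}
\end{prop}

\begin{proof}
If $z,z'$ correspond to $\zeta,\zeta'$, then $z-z'$ and $qz-q^{-1}z'$ are respectively $\zeta-\zeta'$ and $K(\zeta,\zeta')$, multiplied by the same factor $(q-q^{-1})/((1-q\zeta)(1-q\zeta'))$. So (i) and (ii) give (P1) and the first relation in (P2). For the second relation, note that if $\zeta,\zeta'$ correspond to $\eta,\eta'$, then $(\zeta'-\zeta)/K(\zeta',\zeta)=(\eta-\eta')/K(\eta,\eta')$.

Make the same substitution $w_i=(1-q^{-1}u_i)/(1-qu_i)$ in (iv). All the extra factors cancel, and the expression becomes
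\begin{equation}\label{eq:int}
\prod_{i\leq N<k}K(\zeta_i,\zeta_k)\oint\cdots\oint\frac{\prod_{i<j}(u_j-u_i)K(u_i,u_j)\,\prod_i\frac{du_i}{2\pi\ii}}{\prod_i\prod_{k\leq a_i}(u_i-\zeta_k)\prod_{k>a_i}K(u_i,\zeta_k)} .
\end{equation}
Add around $a$ an arch whose ends carry parameters $\xi$ and $\eta$. The new first variable has a single simple pole, at $\xi$. Taking the residue gives back~\eqref{eq:int}, with the integrand multiplied by
\[
\prod_{i=1}^N\frac{f(u_i)}{f(\zeta_i)},\qquad f(u)=\frac{1+(\tau+\xi)u}{1-\eta u}.
\]
With several arches the functions $f$ multiply. By the triangularity and stability of $C$, this proves (P4).

When $\tau+\xi+\eta=0$ we have $f=1$, which proves (P3) for the coefficients of the diagrams $1\otimes\pi$. The condition $\tau+\xi_1+\eta_1=0$ says that $K(\zeta_1,u)$ and $K(u,\zeta_{2N})$ have the same zero, that is, $q^2z_1=q^{-2}z_{2N}$. Hence the other coefficients vanish by (iii).
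\end{proof}

\section{The main results}\label{sec:results}

\subsection{Roots}

\begin{thm}\label{th:roots}
For every matching $\pi$ of size $n$ there is a polynomial $Q_\pi\in\mathbb Q[\tau,t]$ such that
\begin{equation}\label{eq:main}
\Psi_\pi(\tau,t)=\tau^{\ell(\pi)}\prod_{p=1}^{n-1}(t+p)^{m_p(\pi)}\cdot Q_\pi(\tau,t).
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $Q_\pi(0,t)$ is a positive constant;
\item[(b)] there is $\tau_\pi>0$ such that $Q_\pi(\tau,t)>0$ for $0<\tau<\tau_\pi$ and all real $t$;
\item[(c)] $Q_\pi(\tau,j)>0$ for $0<\tau\leq1$ and all integers $j\geq-n$;
\item[(d)] $Q_\pi(1,j)>0$ for all integers $j$.
\end{enumerate}
\end{thm}

Our $Q_\pi$ differs from that of~\cite{FN} by a factor $d(\pi)!\,\tau^{\ell(\pi)}$. By (a), viewed as a polynomial in $t$ over $\mathbb Q[\tau]$, it has no real root: there is no $t_0$ with $Q_\pi(\tau,t_0)\equiv0$. This is Conjecture~6.1 of~\cite{FN}. For the enumeration of FPL configurations, (d) gives the following.

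\begin{cor}\label{cor:roots}
The integer roots of $A_\pi(t)$ are the numbers $-p$ with $p\geq1$ and $m_p(\pi)>0$, and $-p$ has multiplicity exactly $m_p(\pi)$. If $p\geq1$ and $m_p(\pi)=0$, then $A_\pi(-p)$ has sign $(-1)^{m_1(\pi)+\cdots+m_{p-1}(\pi)}$.
\end{cor}

\subsection{The polynomials $G_\pi$}

\begin{thm}\label{th:G}
The polynomial $(-1)^{d(\pi)}G_\pi(\tau)$ is nonzero and has nonnegative integer coefficients. Consequently $\sum_{|\pi|=n}|G_\pi(1)|$ is the total number $A_n$ of FPL configurations of size $n$.
\end{thm}

The second statement is the first identity of~\cite[Conjecture~3.11]{FN}. It follows from the first statement and from Fonseca's sum rule $\sum_\pi(-1)^{d(\pi)}G_\pi(1)=A_n$, see~\cite[Section~2.3]{F}. Our proof also says what the coefficients count, see~\eqref{eq:G}.

\subsection{The groundstate components}\label{sub:bpd}

Consider an $N\times N$ array of cells, with rows numbered from the top and columns from the left. A \emph{bumpless pipe dream}~\cite{LLS,Weigandt} is a set of \emph{occupied} cell sides such that:
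\begin{itemize}
\item the bottom and right boundaries are occupied, and the top and left boundaries are not;
\item the occupied sides of each cell are either none (a \emph{blank} cell), $WE$ or $NS$ (a \emph{straight} cell), $SE$ or $WN$ (a \emph{turn}), or all four (a \emph{full} cell).
\end{itemize}
Writing $1$ in the turns $SE$, $-1$ in the turns $WN$ and $0$ elsewhere is a bijection with the alternating sign matrices of size $N$.

In a cell with two occupied sides, join them by a strand. In a full cell, join $W$ to $S$ and $N$ to $E$. Label the bottom of column $j$ by $j$ and the right end of row $i$ by $\widehat\imath$. The strands of a pipe dream $B$ then form a matching $\pi(B)$, together with some number $c(B)$ of closed loops. Let $b(B)$ be the number of blank cells.

\begin{thm}\label{th:bpd}
For every matching $\pi$,
\[
\Psi_\pi(\tau)=\sum_{B:\ \pi(B)=\pi}\tau^{b(B)+c(B)} .
\]
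The coefficient of $\tau^{\ell(\pi)}$ in this polynomial is positive.
\end{thm}

\section{Bumpless pipe dreams}\label{sec:bpd}

In this section we prove a multiparameter version of Theorem~\ref{th:bpd}, and then a positivity property needed in Section~\ref{sec:signs}.

\subsection{A partition function}

We now allow two ways of joining the sides of a full cell: type $e$, as above, and type $1$, which joins $W$ to $N$ and $S$ to $E$. The cell in row $i$ and column $j$ receives the following weight, where $\xi=\xi_j$ and $\eta=\eta_i$:
\[
\begin{array}{c|c|c|c|c}
\text{blank}&\text{straight, or type }e&\text{type }1&SE&WN\\ \hline
\tau+\xi+\eta&1-\xi\eta&\xi+\eta+\tau\xi\eta&1&K(\xi,\xi)K(\eta,\eta)
\end{array}
\]
Let $Z_N(\xi;\eta)\in\TL_N$ be the sum over all configurations of the resulting diagram, multiplied by the weights of the cells and by $\tau$ for each closed loop.

\begin{thm}\label{th:Z}
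We have $Z_N(\xi;\eta)=\Delta(\xi)\Delta(\eta)\,P_N(\xi;\eta)$.
\end{thm}

\begin{proof}
We follow the method of Korepin~\cite{Korepin}. Properties (P1)--(P3) determine $P_N$ from $P_{N-1}$. Indeed, (P2) moves any $\eta_j$ to the first position, and then (P3) gives the value at $\xi_1=-\tau-\eta_j$. These $N$ values determine a polynomial of degree at most $N-1$. Since $Z_1=P_1=1$, it suffices to check (P1)--(P3) for $Z_N/(\Delta(\xi)\Delta(\eta))$.
\smallskip

\emph{Property (P1).} In $\xi_1$, a cell of the first column has degree $0$ if it is a turn $SE$, degree $2$ if it is a turn $WN$, and degree $1$ otherwise. Every row and every column has one more turn $SE$ than turns $WN$. The total degree is thus at most $N-1$.
\smallskip

\emph{Property (P3).} If $\tau+\xi_1+\eta_1=0$, the top left cell cannot be blank, so it is a turn $SE$. The other cells of the first row and column are then straight. Their weights are $1-\xi_j\eta_1=K(\xi_1,\xi_j)$ and $1-\xi_1\eta_i=K(\eta_1,\eta_i)$, and what is left is a configuration of size $N-1$.
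\smallskip

\emph{Property (P2).} Let $V$ have basis $v_0,v_1,v_2$, and define an operator $E$ on $V\otimes V$ by
\begin{gather*}
E(v_0\otimes v_0)=\tau\,v_0\otimes v_0,\qquad E(v_1\otimes v_1)=E(v_2\otimes v_2)=0,\\
E(v_a\otimes v_b)=v_b\otimes v_a-q^{\operatorname{sgn}(b-a)}v_a\otimes v_b\qquad(a\neq b).
\end{gather*}
This is the Hecke algebra generator of the Perk--Schultz model~\cite{PS} for $gl(2|1)$. So the matrix $(qz-q^{-1}z')+(z-z')E$ satisfies the Yang--Baxter equation, and in our variables so does
\[
\check R(\zeta,\zeta')=K(\zeta,\zeta')+(\zeta-\zeta')E .
\]
On the tensor powers of $\langle v_1,v_2\rangle$, the operator $E$ gives the usual faithful representation of the Temperley--Lieb algebra.

Let $v_0$ stand for an unoccupied side. Place in each cell the operator
\[
\eta\,\check R(1/\eta,\xi)=(\xi+\eta+\tau\xi\eta)+(1-\xi\eta)E,
\]
acting from the sides $W\otimes S$ to the sides $N\otimes E$. It gives the weights of the table to blank, straight and full cells. The turns $SE$ and $WN$ get respectively
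\[
-q(1-q^{-1}\xi)(1-q^{-1}\eta)\qquad\text{and}\qquad -q^{-1}(1-q\xi)(1-q\eta),
\]
whose product is $K(\xi,\xi)K(\eta,\eta)$. The partition function of this vertex model is therefore $Z_N$ times the symmetric factor $(-q)^N\prod_i(1-q^{-1}\xi_i)(1-q^{-1}\eta_i)$.

Attach $\check R(c,c')$ below the columns $i,i+1$ and move it to the top by the Yang--Baxter equation. There it acts on $v_0\otimes v_0$ by the scalar $K(c,c')+\tau(c-c')=K(c',c)$. We get
\[
\big(K(c,c')+(c-c')e_i\big)Z_N(\ldots c',c\ldots;\eta)=K(c',c)\,Z_N(\ldots c,c'\ldots;\eta),
\]
which is the first relation in (P2). The second one follows, because the model is symmetric under reflection in the main diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bpd}]
At $\xi=\eta=0$, cells of type $1$ have weight $0$, blank cells have weight $\tau$, and all others have weight $1$. The formula now follows from Theorem~\ref{th:Z} and from (P4) with $M=0$.

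Take the pipe dream of a permutation matrix. Its full cells correspond to the inversions, and read from southwest to northeast they give a reduced word. It has as many blank cells as full cells. For the $321$-avoiding permutation attached to $\pi$, this pipe dream contributes $\tau^{\ell(\pi)}$ to $\Psi_\pi(\tau)$.
\end{proof}

\subsection{Matchings with free legs}

Fix $k\geq0$ and let $x=(x_1,\ldots,x_k)$, $y=(y_1,\ldots,y_k)$. We call \emph{legs} of a diagram its $2k$ points of height at most $k$.

\begin{prop}\label{prop:legs}
Let $\beta$ be a diagram of size $k+n'$ in which no arch joins two legs. Then
\[
[\beta]\,P_{k+n'}(x,0^{n'};y,0^{n'})=\prod_{i,j=1}^k(\tau+x_i+y_j)\cdot\Lambda_\beta(x;y),
\]
where $\Lambda_\beta$ is a nonzero polynomial in $\tau$, the $\tau+x_i$ and the $\tau+y_i$, with nonnegative coefficients.
\end{prop}

\begin{proof}
Consider a configuration with diagram $\beta$. Suppose that it has a cell of type $e$ in the first $k$ columns, and choose one with no other such cell weakly to its southwest. The strands through its sides $W$ and $S$ come from the bottom boundary by north and east steps, so they join two legs, which is excluded. By symmetry there is no cell of type $e$ in the first $k$ rows either. A strand meeting the top left $k\times k$ block would then go from a bottom leg to a right leg. So this block is blank, and it contributes $\prod(\tau+x_i+y_j)$.

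In the block below it, $k$ strands enter from the bottom and leave on the right through a set $I$ of rows, without crossing. By Lemma~\ref{lem:tok}, the total weight of this block for a given $I$ is $\Delta(x)$ times a Schur polynomial in the $\tau+x_i$. The block to the right of the corner is treated in the same way, with a set $J$ of columns. The diagram depends only on $I$, $J$ and the bottom right block, where all weights are $0$, $1$ or $\tau$.

Since $\Delta(x,0^{n'})=\Delta(x)$, Theorem~\ref{th:Z} gives the formula. Finally $\Lambda_\beta\neq0$ because $\Psi_\beta(\tau)\neq0$.
\end{proof}

\section{The multiplicities}\label{sec:mult}

In this section we prove the factorization~\eqref{eq:main} and parts (a) and (b) of Theorem~\ref{th:roots}. As in~\cite[Section~5]{FN} and~\cite{F}, we reach negative values of $t$ by specializing the parameters of outer arches. The new point is to keep $k$ further arches with free parameters, which allows us to detect the order of vanishing.

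\subsection{A reduction formula}

Fix $\pi$ of size $n$, an integer $1\leq p\leq n$ and an integer $k\geq0$. Put $M=p+k$ and
\[
r_k(u)=\prod_{i=1}^k\frac{1+(\tau+x_i)u}{1-y_iu}.
\]
Let $H_j(c)=(1+ce_j)(1+ce_{j+1})\cdots(1+ce_{j+p-1})$, and let $\overline H_j(c)$ be the same product in reverse order. Define two elements of $\TL_{2p+k}$ by
\begin{align*}
L&=H_{p+k}(x_k)\cdots H_{p+1}(x_1)\,H_p(-\tau)\cdots H_1(-\tau),\\
R&=\overline H_{p+1}(y_1)\cdots\overline H_{p+k}(y_k).
\end{align*}
In a larger algebra they act on the heights at most $2p+k$.

\begin{prop}\label{prop:red}
We have
\begin{equation}\label{eq:red}
F_\pi[(1+\tau u)^{-p}r_k]=[1_M\otimes\pi]\;L\,\big(1_{2p}\otimes P_{k+n-p}(x,0^{n-p};y,0^{n-p})\big)\,R .
\end{equation}
\end{prop}

\begin{proof}
By (P4), the left-hand side is the coefficient of $1_M\otimes\pi$ in
\[
P_{M+n}\big((-\tau)^p,x,0^n;(-\tau)^p,y,0^n\big).
\]
Since $K(c,0)=1$, exchanging $c$ with a zero on its right by (P2) produces a factor $1+ce_i$.

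In the first list, move $x_k,\ldots,x_1$ and then each $-\tau$ past $p$ zeros. This produces $L$. In the second list, move $y_k,\ldots,y_1$ past $p$ zeros. This produces $R$. We are left with
\[
P_{M+n}\big(0^p,(-\tau)^p,x,0^{n-p};(-\tau)^p,0^p,y,0^{n-p}\big),
\]
to which (P3) applies $2p$ times. All these specializations are allowed, because the denominators $\Delta(\xi)\Delta(\eta)$ from Theorem~\ref{th:Z} remain nonzero elements of $\mathbb Z[\tau,x,y]$.
\end{proof}

Write $m=m_p(\pi)$. Exactly $2m$ points of $\pi$ of height $>p$ are joined to points of height $\leq p$. Let $\beta$ be the diagram of size $m+n-p$ obtained as follows: keep the points of height $>p$ and the arches between them, and join the $2m$ remaining ones to $2m$ legs in the only noncrossing way. Then $m_i(\beta)=i$ for $i\leq m$, and $m_{m+i}(\beta)=m_{p+i}(\pi)$ for $i\geq0$. Hence
\begin{equation}\label{eq:ellbeta}
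\ell(\pi)-\ell(\beta)=\sum_{i<p}m_i(\pi)-\binom m2 .
\end{equation}
For $k=m$ we define the polynomial
\[
\Gamma(x;y)=[1_M\otimes\pi]\;L\,(1_{2p}\otimes\beta)\,R .
\]

\begin{lemma}\label{lem:rank}
If $k<m$, then $F_\pi[(1+\tau u)^{-p}r_k]=0$. If $k=m$, then
\[
F_\pi[(1+\tau u)^{-p}r_m]=\prod_{i,j=1}^m(\tau+x_i+y_j)\cdot\Lambda_\beta(x;y)\,\Gamma(x;y).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a diagram of $P_{k+n-p}$ that contributes to~\eqref{eq:red}. In $1_M\otimes\pi$ there are $2m$ arches joining a point of height $>2p+k$ to a point of height $\leq 2p+k$. Since $L$ and $R$ do not act above height $2p+k$, each of these arches begins with an arch of $\gamma$ ending at a leg. Thus $2m\leq2k$.

If $k=m$, all the legs of $\gamma$ are used in this way. The other arches of $\gamma$ are then arches of $1_M\otimes\pi$, so $\gamma=\beta$, and Proposition~\ref{prop:legs} applies.
\end{proof}

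\subsection{The expansion at $t=-p$}

For a series $r=\sum h_iu^i$ with $h_0=1$, let $s_\mu[r]=\det(h_{\mu_i-i+j})$ be the Schur functions. The \emph{rank} of a partition $\mu$ is the side of its Durfee square. We use the following results of Berele and Regev~\cite{BR}, in which $X_i=\tau+x_i$.
\begin{itemize}
\item If $\mu$ has rank $>k$, then $s_\mu[r_k]=0$. The polynomials $s_\mu[r_k]$ with $\mu$ of rank $\leq k$ are linearly independent.
\item If $\mu=(a_1,\ldots,a_k\,|\,b_1,\ldots,b_k)$ in Frobenius notation, then
\begin{equation}\label{eq:BR}
s_\mu[r_k]=\prod_{i,j}(X_i+y_j)\cdot\frac{\det(y_j^{a_i})\det(X_j^{b_i})}{\prod_{i<j}(y_i-y_j)(X_i-X_j)} .
\end{equation}
\end{itemize}

\begin{prop}\label{prop:selberg}
The polynomial $\Psi_\pi(\tau,t)$ is divisible by $(t+p)^m$. In its expansion in powers of $t+p$, the coefficient of $(t+p)^m$ is
\begin{equation}\label{eq:selberg}
\frac{(-1)^{\binom m2}}{m!}\int_{[0,\tau]^m}\prod_{i<j}(s_i-s_j)^2\;\Lambda_\beta(x;y)\,\Gamma(x;y)\;ds_1\cdots ds_m,
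\end{equation}
where $x_i=s_i-\tau$ and $y_i=-s_i$.
\end{prop}

\begin{proof}
As a polynomial in the coefficients of $r$, we have a finite expansion
\[
F_\pi[(1+\tau u)^{-p}r]=\sum_\mu c_\mu(\tau)\,s_\mu[r].
\]
By Lemma~\ref{lem:rank} and linear independence, $c_\mu=0$ when $\mu$ has rank $<m$.

Take $r=(1+\tau u)^\epsilon$ with $\epsilon=t+p$. For a hook, the hook content formula gives
\[
s_{(a|b)}[r]=\epsilon\,\frac{(-1)^a\tau^{a+b+1}}{a+b+1}+O(\epsilon^2)=\epsilon\int_0^\tau(-s)^as^b\,ds+O(\epsilon^2).
\]
By Giambelli's formula $s_\mu=\det(s_{(a_i|b_j)})$, a partition of rank $j$ contributes a multiple of $\epsilon^j$. This proves the divisibility.

For $\mu$ of rank $m$, Andr\'eief's identity shows that the coefficient of $\epsilon^m$ in $s_\mu[r]$ is
\[
\frac1{m!}\int_{[0,\tau]^m}\det\big((-s_j)^{a_i}\big)\det\big(s_j^{b_i}\big)\,ds_1\cdots ds_m .
\]
By~\eqref{eq:BR}, the integrand is $(-1)^{\binom m2}\prod_{i<j}(s_i-s_j)^2$ times the polynomial $s_\mu[r_m]/\prod(X_i+y_j)$, evaluated at $X_i=s_i$, $y_i=-s_i$. Partitions of rank $>m$ contribute neither to the coefficient of $\epsilon^m$ nor to $F_\pi[(1+\tau u)^{-p}r_m]$. It remains to sum over $\mu$ and to apply Lemma~\ref{lem:rank}.
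\end{proof}

For $m=0$, Proposition~\ref{prop:selberg} gives back the factorization theorem of~\cite{F}.

\subsection{Small loop weight}

\begin{proof}[Proof of~\eqref{eq:main} and of Theorem~\ref{th:roots}(a),(b)]
Write $\ell=\ell(\pi)$, $d=d(\pi)$ and $\Psi_\pi(\tau,t)=\sum_j\tau^jW_j(t)$. In~\eqref{eq:F}, the variable $t$ appears only through the coefficients $\binom ti\tau^i$ of $f$. Hence $\deg W_j\leq j$.

By Proposition~\ref{prop:selberg}, each $W_j$ is divisible by $\prod_p(t+p)^{m_p(\pi)}$, which has degree $\ell$. So $W_j=0$ for $j<\ell$, which proves~\eqref{eq:main}, and $W_\ell$ is a constant multiple of this product. The constant is positive because $W_\ell(0)>0$ by Theorem~\ref{th:bpd}. This proves (a).

Let $w_j$ be the coefficient of $t^j$ in $W_j$. By Theorem~\ref{th:bpd}, $W_j$ is nonnegative at all nonnegative integers, so $w_j\geq0$. We have $w_\ell>0$ by (a), and $w_d>0$ since it is the leading coefficient of $A_\pi(t)$. Also $W_j=0$ unless $j\leq d$ and $j\equiv\ell\pmod 2$.

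As $\tau\to0$, the polynomial $Q_\pi(\tau,s/\tau)$ in $s$ has degree at most $d-\ell$ and tends coefficientwise to $\sum_jw_js^{j-\ell}$. The limit has degree $d-\ell$ and is positive on the real line. This proves (b).
\end{proof}

\section{The signs}\label{sec:signs}

In this section we prove Theorem~\ref{th:G} and parts (c) and (d) of Theorem~\ref{th:roots}.

\subsection{Cancelling the loops}

We first take all $x_i$ and $y_i$ equal to $-\tau$, so that every factor of $L$ and $R$ has the form $1-\tau e_i$. We call such a factor a \emph{tile} of \emph{level} $i$. In the product $LR$,
\begin{equation}\label{eq:between}
\text{between two tiles of level $h$ there is a tile of level $h-1$.}
\end{equation}
Indeed, consecutive tiles of level $h$ in $L$ lie in some $H_j$ and $H_{j-1}$, and in $H_{j-1}$ level $h-1$ comes before level $h$. The case of $R$ is symmetric. If level $h$ occurs in $R$, then $h>p$, and its last occurrence in $L$ is followed by $H_{h-p}$, which ends with level $h-1$.

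Let $\rho$ be a diagram in which every point of height $\leq2p+k$ is joined either to the opposite point of the same height or to a point of height $>2p+k$. For a set $S$ of tiles, draw the product $L\rho R$ with the tiles in $S$ replaced by $e_i$ and the others by $1$. The picture consists of a diagram $\sigma(S)$ and of $c(S)$ closed loops, and
\begin{equation}\label{eq:expand}
L\rho R=\sum_S(-\tau)^{|S|}\tau^{c(S)}\sigma(S).
\end{equation}
A closed loop can cross $\rho$ only along horizontal strands, since the other strands of $\rho$ reach the boundary.

Order the tiles by increasing level, breaking ties in any fixed way. A tile $T$ of level $i$ is \emph{critical} for $S$ if, in the picture of $S\setminus\{T\}$, the strand of $T$ at height $i+1$ lies on a closed loop that meets neither the other strand of $T$ nor any tile smaller than $T$. We say that $S$ is \emph{free} if no tile is critical for it. This is an adaptation of Tutte's activities~\cite{Tutte}.

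\begin{lemma}\label{lem:free}
For every diagram $\sigma$,
\[
[\sigma]\,L\rho R=(-1)^{\ell(\sigma)-\ell(\rho)}\sum_{S\text{ free},\ \sigma(S)=\sigma}\tau^{|S|}.
\]
The sum is nonempty as soon as some set $S$ has $\sigma(S)=\sigma$.
\end{lemma}

\begin{proof}
Whether $T$ is critical depends only on the tiles of $S$ larger than $T$. So adding or removing the largest critical tile is an involution on the sets that are not free. Adding a critical tile merges a closed loop with another strand. This preserves $\sigma(S)$, and in~\eqref{eq:expand} it replaces a factor $\tau$ by $-\tau$. Hence only the free sets remain.

A free set has no closed loop. Indeed, let $h$ be the smallest height reached by a loop. The loop contains a horizontal segment at height $h$ between two tiles of level $h$. By~\eqref{eq:between}, it meets a tile of level $h-1$. It meets such tiles only at height $h$, they do not belong to $S$, and it meets no tile of lower level. The smallest tile it meets is therefore critical. The formula now follows from~\eqref{eq:parity}.

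For the last claim, choose $S$ of minimal size with $\sigma(S)=\sigma$. Suppose that it has a closed loop. The leftmost turn of this loop is an arc of a tile of $S$ whose other arc is not on the loop. Removing this tile preserves $\sigma(S)$, against minimality. So there is no loop, and no tile outside $S$ is critical. No tile of $S$ is critical either, since it could be removed. Thus $S$ is free.
\end{proof}

We now return to $\pi$, $p$, $m$ and $\beta$ as in Section~\ref{sec:mult}, with $k=m$. The diagram $\rho=1_{2p}\otimes\beta$ is of the kind just considered.

\begin{lemma}\label{lem:corner}
At $x_i=y_i=-\tau$, the polynomial $(-1)^{\ell(\pi)-\ell(\beta)}\Gamma$ is a nonzero element of $\mathbb N[\tau]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, we only need a set $S$ with $\sigma(S)=1_M\otimes\pi$. If there were none, $\Gamma(x;y)$ would vanish identically. By Proposition~\ref{prop:selberg}, $\Psi_\pi(\tau,t)$ would then be divisible by $(t+p)^{m+1}$. This contradicts Theorem~\ref{th:roots}(a).
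\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:G}]
Take $p=n$, so that $m=0$ and $\beta$ is empty. Proposition~\ref{prop:red} gives $G_\pi(\tau)=\Gamma=[1_n\otimes\pi]\,H_n(-\tau)\cdots H_1(-\tau)$. By Lemma~\ref{lem:free},
\begin{equation}\label{eq:G}
(-1)^{d(\pi)}G_\pi(\tau)=\sum_{S\text{ free},\ \sigma(S)=1_n\otimes\pi}\tau^{|S|},
\end{equation}
where $S$ runs over sets of these $n^2$ tiles. The sum is nonempty by Lemma~\ref{lem:corner}.
\end{proof}

\subsection{The sign of the integrand}

\begin{lemma}\label{lem:sign}
If $0<\tau\leq1$ and all $x_i,y_i$ lie in the open interval $(-\tau,0)$, then $(-1)^{\ell(\pi)-\ell(\beta)}\Gamma(x;y)>0$.
\end{lemma}

\begin{proof}
For a diagram $\sigma$, either $e_i\sigma=\tau\sigma$, or $e_i\sigma$ is a diagram $\sigma'$. In the second case $\ell(\sigma')\not\equiv\ell(\sigma)\pmod 2$ by~\eqref{eq:parity}. The same holds for $\sigma e_i$. So in the basis $(-1)^{\ell(\sigma)}\sigma$, left or right multiplication by $1+ce_i$ has a matrix with entries among
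\[
0,\qquad 1,\qquad -c,\qquad 1+\tau c .
\]
These are nonnegative for $-\tau\leq c\leq0$, because $\tau\leq1$.

It follows that $(-1)^{\ell(\pi)-\ell(\beta)}\Gamma$ is a sum of products of such entries, all nonnegative on the cube $[-\tau,0]^{2m}$. By Lemma~\ref{lem:corner}, one of these products is positive at the corner $x_i=y_i=-\tau$. It stays positive in the open cube, since $-c$ and $1+\tau c$ are positive for $-\tau<c<0$.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{th:roots}(c),(d)]
We distinguish three ranges for the integer $j$.
\medskip

\noindent\emph{Case $j\geq0$.} For $\tau>0$ we have $\Psi_\pi(\tau,j)=\Psi_{(\pi)_j}(\tau)>0$ by Theorem~\ref{th:bpd}.
\medskip

\noindent\emph{Case $j=-p$ with $1\leq p\leq n$.} Let $0<\tau\leq1$. In the interior of the domain of integration of~\eqref{eq:selberg}, all $x_i$ and $y_i$ lie in $(-\tau,0)$. There $\Lambda_\beta>0$ by Proposition~\ref{prop:legs}, and the sign of $\Gamma$ is given by Lemma~\ref{lem:sign}. By~\eqref{eq:ellbeta}, the coefficient~\eqref{eq:selberg} is nonzero and has sign $(-1)^{\sum_{i<p}m_i(\pi)}$. By~\eqref{eq:main}, this coefficient is also equal to
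\[
\tau^{\ell(\pi)}\,Q_\pi(\tau,-p)\prod_{i\neq p}(i-p)^{m_i(\pi)} .
\]
Hence $Q_\pi(\tau,-p)>0$.
\medskip

\noindent\emph{Case $j=-n-k$ with $k\geq1$, and $\tau=1$.} Use~\eqref{eq:red} with $p=n$ and all $x_i=y_i=-\tau$, so that $r_k=(1+\tau u)^{-k}$. For these parameters $\Delta(x)=\Delta(y)=1$, so $P_k=Z_k$. Cells of type $e$ have weight $1-\tau^2$, which vanishes at $\tau=1$. Then $P_k$ is a multiple of $1_k$, and therefore equal to $1_k$. We obtain
\[
A_\pi(-n-k)=[1_{n+k}\otimes\pi]\,LR\,\big|_{\tau=1}.
\]

Apply Lemma~\ref{lem:free} with $\rho$ the identity. The factors $H_{n+k},\ldots,H_{k+1}$ of $L$ are the tiles used in~\eqref{eq:G}, with their levels raised by $k$. So some set $S$ gives the diagram $1_{n+k}\otimes\pi$. It follows that $(-1)^{\ell(\pi)}A_\pi(-n-k)>0$, that is, $Q_\pi(1,-n-k)>0$.
\end{proof}

\section{Further questions}\label{sec:further}

\subsection{The remaining conjectures}

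By Theorem~\ref{th:roots}, Conjecture~3.5 of~\cite{FN} is now equivalent to the positivity of $Q_\pi(1,t)$ between consecutive integers. We have not been able to prove this. Any proof has to use the size of $\tau$. For instance
\[
\Psi_{()()()}(\tau,t)=\tau(t+1)\Big(1+\frac{\tau^2}{6}(t+2)(2t+3)\Big)
\]
has additional real roots when $\tau^2\geq48$, so Theorem~\ref{th:roots}(b) does not extend to all $\tau>0$.

We also leave open the conjectured nonnegativity of all the coefficients of $A_\pi(t)$, see~\cite[Conjectures~3.12 and~6.4]{FN}.

\subsection{Bijections}

Theorem~\ref{th:bpd} and the Razumov--Stroganov correspondence show that, for each $\pi$, there are as many bumpless pipe dreams as FPL configurations with matching $\pi$. Both families encode alternating sign matrices, and a direct bijection between them would give a new proof of the correspondence.

The sum $\sum_\pi\Psi_\pi(\tau)$ is a weighted count of totally symmetric self-complementary plane partitions~\cite{ZJDF,Zeil}. So the statistic $b+c$ on alternating sign matrices has the same distribution as that weight. Finally, the free sets in~\eqref{eq:G}, taken over all $\pi$ of size $n$, form one more family counted by $A_n$. It would be interesting to have bijective explanations of these two facts.

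\appendix

\section{A formula of Tokuyama type}\label{app:tok}

The following lemma, used in Proposition~\ref{prop:legs}, is a form of Tokuyama's formula~\cite{Tok}. We include a proof in our conventions.

Consider a block with $k$ columns, with parameters $\xi_j=x_j$ and $\eta=0$, and without cells of type $e$. Its bottom sides are occupied, and its top and left sides are not. On the right, the occupied sides are those of the rows $I=\{i_1<\cdots<i_k\}$, numbered from the top of the block. Let $T_I$ be the total weight of its configurations, and put $X_j=\tau+x_j$.

\begin{lemma}\label{lem:tok}
We have
\[
T_I=\Delta(x)\,\frac{\det(X_j^{i_r-1})_{r,j}}{\prod_{i<j}(X_j-X_i)} .
\]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Write $x=x_k$ and $X=X_k$ in this proof. In the last column, a blank cell has weight $X$, a full cell has weight $x$, a turn $WN$ has weight $1+xX$, and the other cells have weight $1$.

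Strands enter this column from the left in rows $i'_1<\cdots<i'_{k-1}$, where $i_r\leq i'_r\leq i_{r+1}$. The column then has weight $X^{i_1-1}\prod_r\omega_r(i'_r)$, with
\[
\omega_r(i)=\begin{cases}X^{i_{r+1}-i_r-1}&\text{if }i=i_r,\\ (1+xX)X^{i_{r+1}-i-1}&\text{if }i_r<i<i_{r+1},\\ x&\text{if }i=i_{r+1}.\end{cases}
\]
Comparing coefficients of $Y$, we find
\begin{align*}
\sum_i\omega_r(i)Y^{i-1}&=(1+xY)\sum_{i_r\leq i<i_{r+1}}X^{i_{r+1}-i-1}Y^{i-1}\\
&=(1+xY)\,\frac{Y^{i_{r+1}-1}-X^{i_{r+1}-i_r}Y^{i_r-1}}{Y-X}.
\end{align*}

Insert the induction hypothesis. The determinant vanishes when two of the $i'_r$ coincide, so we may sum over the $i'_r$ independently, row by row, using the last identity with $Y=X_j$. The factors $1+xX_j=K(x_j,x_k)$ complete $\Delta(x_1,\ldots,x_k)$. What remains is
\[
\frac{X^{i_1-1}\det\big(X_j^{i_{r+1}-1}-X^{i_{r+1}-i_r}X_j^{i_r-1}\big)_{r,j<k}}{\prod_{j<k}(X_j-X)}=\frac{\det(X_j^{i_r-1})_{r,j\leq k}}{\prod_{j<k}(X_k-X_j)},
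\]
as one sees by clearing the last column of the larger determinant with row operations.
\end{proof}

\section{Examples}\label{app:ex}

The seven bumpless pipe dreams of size $3$ give
\[
\sum_{|\pi|=3}\Psi_\pi(\tau)\,\pi=1+(\tau+\tau^3)e_1+2\tau e_2+\tau^2(e_1e_2+e_2e_1).
\]

Next take $\pi=(())(())$ and $p=2$. Then $m=2$, $\beta=\pi$ and $\Lambda_\beta=\Gamma=1$. Formula~\eqref{eq:selberg} gives
\[
-\frac12\int_{[0,\tau]^2}(s_1-s_2)^2\,ds_1ds_2=-\frac{\tau^4}{12},
\]
in agreement with $\Psi_\pi(\tau,t)=\tau^4(t+1)(t+2)^2(t+3)/12$.

Finally take $\pi=()()()()=e_1e_3$, $p=3$ and $\tau=1$. Then $m=1$, $\beta=()()$, $\Lambda_\beta=1$, and
\[
\Gamma(x;y)=x+y-1-xy+x^2(y-1)+y^2(x-1)-x^2y^2 .
\]
At $x=s-1$, $y=-s$ this equals $-3-s^2(1-s)^2$, so~\eqref{eq:selberg} gives $A'_\pi(-3)=-91/30$. This agrees with the polynomial
\[
A_\pi(t)=\frac1{180}(t+1)(t+3)(4t^4+32t^3+155t^2+334t+420)
\]
listed in~\cite[Appendix~B]{FN}.

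\end{document}
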